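\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\cf{\mathcal{F}}
\def\ct{\mathcal{T}}
\def\eps{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\interior}{\operatorname{Int}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{Restoring Topology from Shifts in Arbitrary Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A function on a group is called shift continuous when a single second countable topology makes all of its left shifts continuous. Peled proved that a universally measurable shift continuous function on an Abelian Polish group is continuous, and asked whether commutativity is needed. We show that it is not. The theorem holds, even in a local form, on every completely metrizable group. Rosendal's theorem on universally measurable homomorphisms is a special case.

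The companion theorem for stationary fields does not extend to all Polish groups. We construct a Polish group carrying a measurable stationary field which has a natural modification but is not sample continuous. This answers Peled's main open question in the negative.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{PE}, Peled found a way to recognize the continuous functions on a Polish group among the measurable ones without referring to the topology of the group. It suffices that the shifts of the function be continuous in some common second countable topology, which need be neither invariant nor measurable. He proved this for functions with the Baire property on every Polish group, and for Haar measurable functions on locally compact Polish groups. For universally measurable functions he proved it only on Abelian groups (theorem 8 of \cite{PE}), leaving the general case as his problem 2.

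Homomorphisms into Polish groups are shift continuous, so this problem contains Christensen's question \cite{CH1} of whether every universally measurable homomorphism between Polish groups is continuous. Rosendal \cite{RO} has since answered that question positively, and Banakh \cite{BA} extended the answer to \v{C}ech-complete domains and arbitrary target groups (see \cite{RS} for a survey). Rosendal's proof studies a closed subgroup of the target group which measures the discontinuity. A shift continuous function comes with no target group. Its shifts generate only a left invariant topology, in which right translations need not be continuous. To our knowledge, Peled's problem has remained open.

Here we prove the criterion for universally measurable functions on every Polish group (theorem \ref{main_thm}). The result is local, in that only an open set of shifts has to be examined, and only on an open set. It follows that the Polish topology is the finest left invariant separable metrizable topology with universally measurable open sets, and that universally measurable actions by homeomorphisms are continuous (corollaries \ref{topology_cor} and \ref{action_cor}).

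The Abelian proof in \cite{PE} rests on a measure which is almost invariant under a given sequence $x_n\to e$. Such a measure need not exist in general, even in the weak form proposed there (see section \ref{counter_section}). We use instead a L\'evy process in the group, which multiplies the $x_n$ in random order. Potential theory shows that the function is of Baire class one along almost every path, and we finish with the Baire category theorem on a single path.

Several ingredients are borrowed. Random products of a rapidly converging sequence go back to Christensen \cite{CH1}. Lemmas \ref{rectangle_lemma} and \ref{lusin_lemma} are two-sided forms of the uniform Lusin measurability of Tsirelson \cite{TS} and Peled \cite{PE}. Lemma \ref{potential_lemma} is a form of the classical regularity of potentials along Markov paths (see \cite{BG}). Our use of it imitates the proof of Denjoy's theorem \cite{DE} that approximately continuous functions are of Baire class one.

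Peled applied his criterion to prove a claim of Tsirelson: on a locally compact Polish group, a measurable stationary field with a natural modification is sample continuous (theorem 11 of \cite{PE}). His problem 1, which he singled out as the main one, asks whether local compactness can be dropped. We show that it cannot (theorem \ref{field_thm}). We also answer his problem 3 negatively for Haar null sets. The group in theorem \ref{field_thm} is not Abelian, and we do not settle the case of stationary fields on Banach spaces.

\section{Definitions, theorems and remarks}
Groups are written multiplicatively, with identity $e$. A subset of a completely metrizable group is \emph{universally measurable} if it is measurable for the completion of every Radon probability measure. On a Polish group these are all the Borel probability measures. A function is universally measurable if the preimages of open sets are. We write $\interior$ for interior and $\mes$ for Lebesgue measure.

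\begin{definition}[\cite{PE}]
Let $G$ be a group, $X$ a topological space and $S,T\subset G$. A function $f:G\to X$ is \emph{$(S,T)$ shift continuous} if $T$ carries a second countable topology in which all the functions $t\mapsto f(st)$, $s\in S$, are continuous.
\end{definition}

\begin{theorem}\label{main_thm}
Let $G$ be a completely metrizable group, $X$ a completely regular space and $f:G\to X$ universally measurable. If $f$ is $(S,T)$ shift continuous, then $f$ is continuous at every point of $\interior(S)\cdot\interior(T)$.

In particular, a universally measurable function from a Polish group to a separable metrizable space is continuous if and only if it is $(G,G)$ shift continuous.
\end{theorem}

The first corollary removes commutativity from the universally measurable case of corollary 1 in \cite{PE}. Recall that a \emph{network} for a topology is a family of sets such that every open set is a union of members of the family.

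\begin{corollary}\label{topology_cor}
Let $(G,\ct)$ be a Polish group and let $\ct'$ be a completely regular topology on $G$ with a countable network (for example, a separable metrizable topology). If $\ct'$ is invariant under left translations and its members are universally measurable, then $\ct'\subset\ct$.
\end{corollary}

\begin{corollary}\label{action_cor}
Let a Polish group $G$ act by homeomorphisms on a separable metrizable space $X$. Every universally measurable orbit map $g\mapsto gx$ is continuous. If all the orbit maps are universally measurable, the action is jointly continuous.
\end{corollary}

\begin{remark}
A homomorphism from $G$ to a Polish group $H$ makes $G$ act on $H$ by left translations. Thus corollary \ref{action_cor} contains the theorem of \cite{RO}, which is not used in our proofs.
\end{remark}

We turn to stochastic fields. A field $(\xi_t)_{t\in G}$ is \emph{stationary} if $(\xi_{st})_{t\in G}$ has the same distribution for all $s\in G$. It is \emph{measurable} if it has a jointly measurable modification, and \emph{sample continuous} if it has a modification whose paths are almost surely continuous.

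\begin{definition}[\cite{TS}, \cite{PE}]
A modification of a field on $G$ is \emph{natural} if almost all of its paths are continuous in one non-random second countable topology on $G$.
\end{definition}

\begin{theorem}\label{field_thm}
There exist a Polish group $G$ and a jointly Borel stationary field $(\xi_t)_{t\in G}$ with values in $[0,1]$ such that:
\begin{enumerate}
\item Almost every path is continuous in a fixed second countable topology $\ct$ on $G$.
\item Almost every path is discontinuous in the topology of $G$, and the field is not sample continuous.
\end{enumerate}
\end{theorem}

\begin{remark}
On a locally compact group, the criterion survives changing each shift on a null set (theorem 10 of \cite{PE}). Theorem \ref{main_thm} has no such extension to Christensen's Haar null sets, even for $G=\R^\N$. See section \ref{counter_section}.
\end{remark}

\section{Proofs and some remarks}

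\subsection{Rectangles and a reduction}
The first lemma replaces the abstract topology by sets which are defined from $f$ and hence inherit its measurability.

\begin{lemma}\label{rectangle_lemma}
Let $f:G\to[0,1]$ be $(S,T)$ shift continuous. There is a countable family of triples $(A,B,I)$, with $A\subset S$, $B\subset T$ and $I$ a closed interval, such that:
\begin{enumerate}
\item $f(AB)\subset I$ for each triple.
\item For all $s\in S$, $t\in T$ and $\eps>0$, some triple has $s\in A$, $t\in B$ and $\mes I<\eps$.
\item For each triple there are countable sets $S_0\subset S$ and $T_0\subset T$ with
\[A=\{s\in S\mid f(sT_0)\subset I\},\qquad B=\{t\in T\mid f(S_0t)\subset I\}.\]
\end{enumerate}
Moreover, $x\mapsto f(x^{-1})$ is $(T^{-1},S^{-1})$ shift continuous.
\end{lemma}
\begin{proof}
Give $T$ the topology which witnesses shift continuity. For each member $D$ of a countable base and each closed interval $I$ with rational endpoints, put
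\[A:=\{s\in S\mid f(sD)\subset I\},\qquad B:=\{t\in T\mid f(At)\subset I\}.\]
Then (1) is clear, and (2) follows from $D\subset B$ and the continuity of the shifts. For $T_0$ take a countable dense subset of $D$. The set $T\setminus B$ is the union over $s\in A$ of the open sets $\{t\in T\mid f(st)\notin I\}$. Countably many of these have the same union, and this gives $S_0$.

By (1) and (2), the functions $s\mapsto f(st)$, $t\in T$, are continuous in the topology on $S$ generated by the sets $A$. Transporting this topology to $S^{-1}$ proves the last assertion.
\end{proof}

Suppose that theorem \ref{main_thm} fails at $s_0t_0$, where $s_0\in\interior(S)$ and $t_0\in\interior(T)$. By complete regularity there are a sequence $x_n\to e$ and a continuous $\psi:X\to[0,1]$ such that $f_1(x):=\psi(f(s_0xt_0))$ satisfies $f_1(e)=0$ and $f_1(x_n)=1$ for all $n$. This function is $(s_0^{-1}S,Tt_0^{-1})$ shift continuous, hence $(V,V)$ shift continuous for some symmetric open neighborhood $V$ of $e$. By lemma \ref{rectangle_lemma}, so is $\max(f_1(x),f_1(x^{-1}))$. We restrict the latter function to the closed subgroup generated by the $x_n$, which is Polish. It therefore suffices to derive a contradiction from the following assumption, which remains in force until the end of the proof of theorem \ref{main_thm}:

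\begin{quote}
$G$ is Polish, $V$ is a symmetric open neighborhood of $e$, and $f:G\to[0,1]$ is universally measurable and $(V,V)$ shift continuous. Also $f(x^{-1})=f(x)$ for all $x$, $f(e)=0$, and $f(x_n)=1$ along a sequence $x_n\to e$.
\end{quote}

All probability spaces are taken to be complete, so a universally measurable function of a random element of $G$ is a random variable. In the next lemma no independence is assumed.

\begin{lemma}\label{lusin_lemma}
Let $W,Y,Y_1,Y_2,\ldots$ be random elements of $G$. Suppose that $Y_n\to Y$ in probability, and that the law of $Y_n$ tends to that of $Y$ in total variation. Then, on the event $\{W\in V,\ Y\in V\}$,
\[f(WY_n)\to f(WY)\quad\text{and}\quad f(Y_nW)\to f(YW)\quad\text{in probability.}\]
\end{lemma}
\begin{proof}
Let $B$ be universally measurable and $\delta>0$. Take a compact $K$ and an open $O$ with $K\subset B\subset O$ and $\Prob(Y\in O\setminus K)<\delta$. Then
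\[\Prob(Y\in B,\ Y_n\notin B)\le\Prob(Y\in O,\ Y_n\notin O)+\Prob(Y_n\in O\setminus K).\]
The first term tends to $0$ and the second is eventually less than $\delta$. Hence $\Prob(Y\in B,\ Y_n\notin B)\to0$.

Apply lemma \ref{rectangle_lemma} with $S=T=V$. Its sets $A$ and $B$ are universally measurable by (3). Given $\eps>0$, the event $\{W\in V,\ Y\in V\}$ is covered by the countably many events $\{W\in A,\ Y\in B\}$ with $\mes I<\eps$. On such an event, $|f(WY_n)-f(WY)|<\eps$ unless $Y_n\notin B$. This proves the first limit. For the second, exchange the roles of $A$ and $B$.
\end{proof}

\subsection{A L\'evy process with prescribed jumps}
Let $\Pi_1,\Pi_2,\ldots$ be independent Poisson point processes on $(0,\infty)$, where $\Pi_n$ has rate $n$. Almost surely they are pairwise disjoint. Let $\cf_r$ be the $\sigma$-algebra generated by their restrictions to $(0,r]$ and the null sets.

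\begin{lemma}\label{process_lemma}
After passing to a subsequence of $(x_n)_n$, there is an adapted $G$-valued process $(Z_r)_{r\ge0}$, right continuous with left limits and with $Z_0=e$, such that:
\begin{enumerate}
\item For each $r$, the process $(Z_r^{-1}Z_{r+h})_{h\ge0}$ is independent of $\cf_r$ and is distributed as $Z$.
\item Almost surely, $Z_r=Z_{r-}x_n$ for all $n$ and all $r\in\Pi_n$.
\item Let $0\le a<b$, and let $\rho$ be uniform on $(a,b)$ and independent of $(\Pi_n)_n$. As $n\to\infty$, the law of $Z_\rho x_nZ_\rho^{-1}Z_b$ tends to that of $Z_b$ in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a complete compatible metric $d$ on $G$, not necessarily invariant. Mark each point of $\Pi_n$ with $x_n$. Let $Z^m_r$ be the product of the marks of the points of $\Pi_1\cup\dots\cup\Pi_m$ in $(0,r]$, taken from left to right in order of time. Put $Z^0_r:=e$.

We choose the subsequence inductively. Suppose that $x_1,\ldots,x_{m-1}$ have been chosen. For a fixed realization, the pairs $(Z_r^m,Z_r^{m-1})$ with $r\le m$ are given by finitely many pairs of words, and the two words of each pair agree when $x_m=e$. So if $x_m$ is taken far enough along the original sequence,
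\[\Prob\Big(\sup_{r\le m}d(Z^m_r,Z^{m-1}_r)>2^{-m}\Big)\le2^{-m}.\]
By the Borel--Cantelli lemma, $Z^m$ almost surely converges uniformly on bounded intervals. The limit $Z$ is right continuous with left limits, and $Z^m_{r-}\to Z_{r-}$. Properties (1) and (2) pass from $Z^m$ to $Z$.

For (3), add the point $\rho$ to $\Pi_n$. For $m\ge n$ this changes $Z^m_b$ into $Z^m_\rho x_n(Z^m_\rho)^{-1}Z^m_b$, so it changes the limit $Z_b$ into $Z_\rho x_nZ_\rho^{-1}Z_b$. The law of the enlarged configuration has density $N/\E N$ with respect to that of the original one, where $N$ is the number of points of $\Pi_n$ in $(a,b)$. Finally, $\E|N/\E N-1|\le(n(b-a))^{-1/2}\to0$.
\end{proof}

Property (3) is our substitute for almost invariance. An extra $x_n$ may be easy to detect at the end of the product, but it is hard to detect at a random place inside it.

\begin{lemma}\label{stochastic_lemma}
\leavevmode
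\begin{enumerate}
\item For every $x\in V$, $f(xZ_h)\to f(x)$ in probability as $h\downarrow0$.
\item Let $s\in G$, and let $\rho$ be uniform on an interval $(0,b)$ and independent of $(\Pi_n)_n$. Then $f(sZ_\rho x_n)\to f(sZ_\rho)$ in probability on the event $\{sZ_\rho\in V\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $h_n\downarrow0$, and let $\rho$ be an independent uniform point of $(0,\delta)$. Put
\[Y:=Z_\rho,\qquad Y_n:=Z_{\rho+h_n},\qquad W:=xZ_\rho^{-1}.\]
Lemma \ref{lusin_lemma} applies, because $Z$ is right continuous and the law of $\rho+h_n$ tends to that of $\rho$ in total variation. Now $WY=x$, and $WY_n$ is distributed as $xZ_{h_n}$. Hence for every $\eps>0$,
\[\limsup_n\Prob\big(|f(xZ_{h_n})-f(x)|>\eps\big)\le\Prob\big(Z_\rho\notin V\text{ or }xZ_\rho^{-1}\notin V\big).\]
The right hand side tends to $0$ with $\delta$.

(2) Divide $(0,b]$ into $m$ equal intervals, and let $\rho'$ be the right endpoint of the one containing $\rho$. Put
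\[Y:=sZ_{\rho'},\qquad Y_n:=sZ_\rho x_nZ_\rho^{-1}Z_{\rho'},\qquad W:=Z_{\rho'}^{-1}Z_\rho.\]
Then $Y_n\to Y$ pointwise. The laws converge in total variation by lemma \ref{process_lemma}(3), applied conditionally on $\rho'$. Since $Y_nW=sZ_\rho x_n$ and $YW=sZ_\rho$, lemma \ref{lusin_lemma} gives the required convergence on $\{W\in V,\ Y\in V\}$. As $m\to\infty$ we have $W\to e$ and $Y\to sZ_\rho$ almost surely. So these events, for $m=1,2,\ldots$, cover almost all of $\{sZ_\rho\in V\}$.
\end{proof}

For an integer $k\ge1$, let $\mu_k$ be the law of $Z$ at an independent exponential time of mean $1/k$. For a bounded universally measurable $\psi$ on $G$, put
\[P_k\psi(y):=\int\psi(yz)\,d\mu_k(z).\]
By lemma \ref{process_lemma}(1), for every Borel set $B$ and every $q\ge0$, almost surely
\begin{equation}\label{markov_eq}
e^{-kq}P_k1_B(Z_q)=\E\Big(\int_q^\infty ke^{-kr}1_B(Z_r)\,dr\ \Big|\ \cf_q\Big).
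\end{equation}
A universally measurable set lies between two Borel sets whose difference is $\mu_1$-null, and $Z$ almost surely spends zero time in that difference. Hence occupation times of universally measurable sets are well defined, and \eqref{markov_eq} holds for these sets too.

Let $R$ be the closure of $\{(r,Z_r)\mid r\ge0\}$ in $[0,\infty)\times G$. It contains the points $(r,Z_{r-})$ for $r>0$. By right continuity, the points $(q,Z_q)$ with $q$ rational are dense in it.

\begin{lemma}\label{potential_lemma}
Let $\psi:G\to[0,1]$ be universally measurable and $k\ge1$. Almost surely, the function $(r,y)\mapsto P_k\psi(y)$ is continuous on $R$.
\end{lemma}
\begin{proof}
The theorems of Lusin and Tietze give compact sets $K_i$ with $\mu_k(G\setminus K_i)\le4^{-i}$, and continuous functions $\psi_i:G\to[0,1]$ equal to $\psi$ on $K_i$. Each $P_k\psi_i$ is continuous on $G$, and
\[|P_k\psi-P_k\psi_i|\le v_i:=P_k1_{G\setminus K_i}.\]
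By \eqref{markov_eq}, $e^{-kq}v_i(Z_q)$ is a non-negative supermartingale with initial value at most $4^{-i}$. The maximal inequality gives, for each integer $b$,
\[\Prob\Big(\sup_{q\in\Q\cap[0,b)}v_i(Z_q)>2^{-i}\Big)\le e^{kb}2^{-i}.\]
So almost surely this supremum is at most $2^{-i}$ for all large $i$. By Fatou's lemma $v_i$ is lower semicontinuous, so for such $i$ we have $v_i(y)\le2^{-i}$ at all $(r,y)\in R$ with $r<b$. On this relatively open subset of $R$, the function $P_k\psi$ is therefore a uniform limit of continuous functions. As $b$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Baire category along a path}
Choose a symmetric open neighborhood $U$ of $e$ with $UU\subset V$, and apply lemma \ref{rectangle_lemma} with $S=T=U$. Let $\{s_j\}_{j\in\N}\subset U$ be a countable symmetric set containing all the sets $S_0$ and $T_0$ of that lemma. Put $f_j(y):=f(s_jy)$. Let $\sigma$ be the topology on $U$ generated by its original topology and the functions $f_j$. It is second countable, and its open sets are universally measurable.

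Let $\mathcal C$ be the countable family of sets $A^{-1}\cap B$, where $(A,B,I)$ runs over the triples with $1\notin I$. It has three properties:
\begin{itemize}
\item $\mathcal C$ covers $U$. Indeed, for $y\in U$ take a triple with $y^{-1}\in A$, $y\in B$ and $\mes I<1$. Then $0=f(e)\in I$, so $1\notin I$.
\item Each $C\in\mathcal C$ is $\sigma$-closed. This follows from lemma \ref{rectangle_lemma}(3) and the identity $f(y^{-1}t)=f(t^{-1}y)$.
\item No $C\in\mathcal C$ contains a pair $y,yx_n$. Otherwise $1=f(y^{-1}\cdot yx_n)\in I$.
\end{itemize}
We will contradict the last property by finding a jump of $Z$ with both ends in one member of $\mathcal C$.

Since $s_jy\in V$ for $y\in U$, lemma \ref{stochastic_lemma}(1) shows that, as $k\to\infty$,
\begin{align}
P_kf_j(y)&\to f_j(y)&&\text{for all $y\in U$ and all $j$,}\label{limit_eq}\\
P_k1_O(y)&\to1&&\text{whenever $O$ is $\sigma$-open and $y\in O$.}\label{density_eq}
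\end{align}

\begin{lemma}\label{jump_lemma}
Let $O\subset U$ be $\sigma$-open and let $J=(a,b)$ with $0\le a<b<\infty$. Almost surely, if $R$ meets $J\times O$ then there are $n$ and $r\in\Pi_n\cap J$ with $Z_{r-}\in O$ and $Z_r\in O$.
\end{lemma}
\begin{proof}
Let $L:=\mes\{r\in J\mid Z_r\in O\}$. We first show that almost surely $L>0$ whenever $R$ meets $J\times O$. Put
\[M:=\sup_{q\in\Q\cap J}\Prob(L>0\mid\cf_q).\]
The integral $\int_q^bke^{-k(r-q)}1_O(Z_r)\,dr$ is at most the indicator of $\{L>0\}$. So by \eqref{markov_eq}, almost surely for all $k$ and all $q\in\Q\cap J$,
\[M\ge P_k1_O(Z_q)-e^{-k(b-q)}.\]
By lemma \ref{potential_lemma}, almost surely this extends to
\[M\ge P_k1_O(y)-e^{-k(b-r)}\qquad\text{for all $k$ and all }(r,y)\in R\cap(J\times O).\]
If such a point $(r,y)$ exists, then $M=1$ by \eqref{density_eq}. On the other hand, $\Prob(L=0,\ M>1-\eps)\le\eps$ for every $\eps>0$. To see this, take a finite subset of $\Q\cap J$, condition on the first time in it at which $\Prob(L>0\mid\cf_q)>1-\eps$, and let the subset increase to $\Q\cap J$. Thus $L>0$ almost surely on $\{M=1\}$, as claimed.

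It remains to find the jump on the event $\{L>0\}$. Choose a Borel set $O_n\subset O\cap Ox_n^{-1}$ with the same $\mu_1$-measure as $O\cap Ox_n^{-1}$. Define
\[L_n:=\int_J1_{O_n}(Z_{r-})\,dr,\qquad N_n:=\#\{r\in\Pi_n\cap J\mid Z_{r-}\in O_n\}.\]
A path has only countably many jumps, so almost surely
\[L-L_n=\mes\{r\in J\mid Z_r\in O,\ Z_rx_n\notin O\}.\]
Let $\rho$ be an independent uniform point of $(0,b)$. Lemma \ref{stochastic_lemma}(2), applied to each $s_j$, gives $\Prob(Z_\rho\in O,\ Z_\rho x_n\notin O)\to0$. Hence $\E|L-L_n|\to0$.

The process $1_{O_n}(Z_{r-})$ is predictable, and $N_n-nL_n$ is its integral over $J$ against the compensated Poisson process $\Pi_n$. The isometry for such integrals gives
\[\E(N_n-nL_n)^2=n\,\E L_n\le nb.\]
It follows that $N_n/n\to L$ in mean. So almost surely on $\{L>0\}$ some $N_n$ is positive, and by lemma \ref{process_lemma}(2) any point counted by $N_n$ is as required.
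\end{proof}

\begin{proof}[Proof of theorem \ref{main_thm}]
Fix a countable base of $\sigma$. Fix a realization for which lemma \ref{process_lemma}(2) holds, lemma \ref{potential_lemma} holds for all $k$ and all $\psi=f_j$, and lemma \ref{jump_lemma} holds for all basic $O$ and all $J$ with rational endpoints.

The set $R_0:=R\cap((0,\infty)\times U)$ is open in $R$, hence Polish. It is non-empty since $Z_r\to e$ as $r\downarrow0$. Define $\Phi,\Phi_k:R_0\to[0,1]^\N$ by
\[\Phi(r,y):=(f_j(y))_j,\qquad\Phi_k(r,y):=(P_kf_j(y))_j.\]
The maps $\Phi_k$ are continuous, and by \eqref{limit_eq} they converge to $\Phi$ at every point. If $d'$ is a compatible metric on $[0,1]^\N$, the graph of $\Phi$ is therefore
\[\bigcap_{m\ge1}\ \bigcup_{k\ge m}\big\{(p,v)\in R_0\times[0,1]^\N\ \big|\ d'(\Phi_k(p),v)<1/m\big\}.\]
This is a $G_\delta$ set, so it is Polish. In other words, $R_0$ is also Polish as a subspace of $(0,\infty)\times(U,\sigma)$.

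In this topology $R_0$ is covered by the countably many closed sets $R_0\cap((0,\infty)\times C)$, $C\in\mathcal C$. By the Baire category theorem there are $C\in\mathcal C$, a basic set $O$ and a rational interval $J$ with
\[\emptyset\ne R\cap(J\times O)\subset J\times C.\]
Lemma \ref{jump_lemma} gives $r\in\Pi_n$ such that $(r,Z_{r-})$ and $(r,Z_r)$ both lie in $R\cap(J\times O)$. Thus $C$ contains both $Z_{r-}$ and $Z_{r-}x_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of corollaries \ref{topology_cor} and \ref{action_cor}]
For corollary \ref{topology_cor}, apply theorem \ref{main_thm} to the identity map from $G$ to $(G,\ct')$. Its shifts are continuous in the second countable topology generated by the network, since that topology refines $\ct'$.

For corollary \ref{action_cor}, the shifts of $f(g):=gx$ are continuous in the topology pulled back from $X$ by $f$, so theorem \ref{main_thm} applies. The last assertion follows because a separately continuous action of a Polish group on a metrizable space is jointly continuous (theorem 9.14 in \cite{KE}).
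\end{proof}

\subsection{Some counter examples}\label{counter_section}
The first example explains why the method proposed in \cite{PE} had to be replaced. The second concerns changes on null sets.

\begin{enumerate}
\item Problem 2 of \cite{PE} proposes to find, for a given sequence $x_n\to e$, a measure such that each set $A$ of positive measure has $A^{-1}\cap\bigcap_kA^{-1}x_{n_k}\ne\emptyset$ for some subsequence. In general no probability measure does this. The obstruction is a paradoxical decomposition of the kind used by Solecki \cite{SO} for groups with a free subgroup at $1$.

Let $G:=\prod_mF_m$, where $F_m$ is the discrete free group on $a_1,\ldots,a_m$. Let the $m$-th coordinate of $x_n$ be $a_n$ for $m\ge n$ and $e$ for $m<n$. Given a Borel probability measure $\mu$, let $\eps_n$ be the infimum of $\mu(B)+\mu(B^cx_n)$ over Borel sets $B$. Fix $m$. For $n\le m$, let $B$ consist of the elements whose $m$-th coordinate, as a reduced word, ends with $a_n^{-1}$. Then $B^cx_n$ consists of those whose $m$-th coordinate ends with $a_n$. These $2m$ sets are disjoint, so $\sum_n\eps_n\le1$.

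Hence there are Borel sets $B_n$ with $\sum_n\mu(B_n\cup B_n^cx_n)<\infty$. For large $N$, the complement $A$ of $\bigcup_{n\ge N}(B_n\cup B_n^cx_n)$ has positive measure, and $A\cap Ax_n=\emptyset$ for all $n\ge N$. Now take for $\mu$ the image of the proposed measure under inversion.

\item Problem 3 of \cite{PE} concerns a Borel function $f$ and a function $g(s,t)$ with $g(\cdot,t)=f(\cdot+t)$ almost everywhere for each $t$. If all the functions $g(s,\cdot)$ are continuous in one second countable topology, must $f$ agree almost everywhere with a continuous function? For Haar null sets the answer is no, by an example in the spirit of Dougherty \cite{DO}. Recall that a Borel subset of an Abelian Polish group is Haar null if some Borel probability measure vanishes on all of its translates. Countable unions of such sets are Haar null \cite{CH2}.

In the additive group $\R^\N$, let $C:=\{x\mid x_i>0\text{ for all large }i\}$. Put $f:=1_C$ and $g(s,t):=f(s)$, so that each $g(s,\cdot)$ is constant. If $f(s+t)\ne f(s)$, then $|s_i|\le|t_i|$ for infinitely many $i$. For fixed $t$ the set of such $s$ is Haar null: apply the Borel--Cantelli lemma to the product of the uniform measures on $[0,2^i(1+|t_i|)]$.

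The set $C$ contains a translate of every compact set, so it is not Haar null. It is invariant under a countable dense subgroup, so its intersection with any non-empty open set is not Haar null either. The same holds for $-C$, on which $f=0$. A function equal to $f$ off a Haar null set thus takes both values $0$ and $1$ in every non-empty open set.
\end{enumerate}

\subsection{Stationary fields}
The proof of theorem \ref{field_thm} rests on two actions of one group. In each action a single letter can move the base point to many places, yet no short word moves it out of a small set in both actions. For an element $\gamma$ of a free product $H*H'$, we write $|\gamma|$ for the length of its reduced word, whose letters are the non-trivial elements of $H$ and $H'$.

\begin{lemma}\label{action_lemma}
Let $n\ge1$ and $\eps>0$. There is a finite group $H$ with the following property. Let $H'$ be a copy of $H$, let $\Gamma:=H*H'$, and let $\theta$ be the involution of $\Gamma$ exchanging the two copies. Then $\Gamma$ acts on a countable set $M$, which has a point $o$ and a finite subset $E\ni o$, so that:
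\begin{enumerate}
\item $\#E\le\eps\cdot\#(Ho)$.
\item If $|\gamma|<n$, then $\gamma o\in E$ or $\theta(\gamma)o\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_n\ge2$ be integers, to be chosen at the end. For $0\le m\le n$, let $H_m$ be the product of the cyclic groups of orders $q_1,\ldots,q_m$, and put $\Gamma_m:=H_m*H_m'$. In particular $\Gamma_0$ is trivial. For $j\le m$, keeping the first $j$ coordinates of each letter defines a homomorphism $\pi_j:\Gamma_m\to\Gamma_j$, which commutes with $\theta$.

Let $W_j\subset\Gamma_j$ consist of $e$ and the reduced words whose rightmost letter is in $H_j'$. Left multiplication by $H'_j$ preserves $W_j$, and left multiplication by $H_j$ preserves $W_j\setminus\{e\}$. For $h\in H_m$, let $\delta(h)\in\{0,\ldots,m\}$ be the number of its leading trivial coordinates, and put $j(h):=\max(\delta(h)-1,0)$. For $m\ge1$ define
\begin{gather*}
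M_m:=\{(w,h)\mid h\in H_m,\ w\in W_{j(h)}\},\\
o_m:=(e,e),\qquad A_m:=\{(e,h)\in M_m\mid\delta(h)=0\}.
\end{gather*}
Let $a\in H_m$ and $b\in H_m'$ act on $M_m$ by
\[a(w,h):=\begin{cases}(e,ah)&\text{if }w=e,\\(\pi_{j(h)}(a)w,h)&\text{if }w\ne e,\end{cases}\qquad b(w,h):=(\pi_{j(h)}(b)w,h).\]
These are actions of $H_m$ and $H_m'$, so they define an action of $\Gamma_m$.

We claim that for $\gamma\in\Gamma_m$,
\begin{equation}\label{length_eq}
\gamma o_m\in A_m\ \text{ and }\ \theta(\gamma)o_m\in A_m\quad\Longrightarrow\quad|\gamma|\ge m.
\end{equation}
For $m=1$ this holds because $o_1\notin A_1$. Let $m\ge2$ and write $\pi:=\pi_{m-1}$. Define $p:M_m\to M_{m-1}$ by
\[p(w,h):=(w,\pi(h))\quad\text{if }h\ne e,\qquad p(w,e):=w\,o_{m-1}.\]
The first formula makes sense because $\delta(\pi(h))=\delta(h)$ for $h\ne e$, and the second because there $w\in\Gamma_{m-1}$. Note that $p(e,h)=(e,\pi(h))$ for every $h$, including $h=e$. Checking the three formulas for the action now gives $p(\gamma v)=\pi(\gamma)p(v)$ for all $\gamma\in\Gamma_m$ and $v\in M_m$. Also $p(o_m)=o_{m-1}$ and $p(A_m)\subset A_{m-1}$.

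So if $\gamma$ satisfies the hypothesis of \eqref{length_eq}, then $\pi(\gamma)$ satisfies it for $m-1$, and $|\pi(\gamma)|\ge m-1$ by induction. Replacing $\gamma$ by $\theta(\gamma)$ if necessary, we may assume that its rightmost letter is in $H'_m$. If no letter of $\gamma$ lay in the kernel of $\pi$, applying the letters one at a time would give $\gamma o_m=(\pi(\gamma),e)\notin A_m$. Hence some letter lies in the kernel, and $|\gamma|>|\pi(\gamma)|$. This proves \eqref{length_eq}.

Take $H:=H_n$, $M:=M_n$, $o:=o_n$ and
\[E:=\{(w,h)\in M\mid\delta(h)\ge1,\ |w|\le n\}.\]
A letter increases the length of $w$ by at most one, so $\gamma o\in A_n\cup E$ whenever $|\gamma|<n$. Thus (2) follows from \eqref{length_eq}. For (1), let $\beta_j$ be the number of elements of $\Gamma_j$ of length at most $n$. Counting according to $i=\delta(h)$, we get
\[\#E\le\sum_{i=1}^n\frac{\#H}{q_1\cdots q_i}\,\beta_{i-1},\qquad\#(Ho)=\#H.\]
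Since $\beta_{i-1}$ depends only on $n$ and $q_1,\ldots,q_{i-1}$, we can successively choose $q_i\ge n\beta_{i-1}/\eps$.
\end{proof}

\begin{proof}[Proof of theorem \ref{field_thm}]
For each $n\ge1$, let $H^n,\Gamma^n,M^n,o^n,E^n$ be given by lemma \ref{action_lemma} with $\eps=4^{-n}$.

\emph{The group.} Define
\[G:=\Big\{t\in\prod_n\Gamma^n\ \Big|\ \frac{|t_n|}{n}\to0\Big\},\qquad\|t\|:=\sup_n\frac{|t_n|}{n}.\]
The function $\|\cdot\|$ is symmetric and subadditive. If $\|t\|<1/N$, then $t_n=e$ for $n\le N$, and so
\[\|sts^{-1}\|\le\|t\|+2\sup_{n>N}|s_n|/n.\]
Hence each conjugation is continuous at $e$, and the metric $\|s^{-1}t\|$ makes $G$ a topological group. Each coordinate is locally constant. A Cauchy sequence is eventually constant in each coordinate, and it converges in $\|\cdot\|$ to its coordinatewise limit, which lies in $G$. The finitely supported elements form a countable dense set. Thus $G$ is Polish.

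\emph{The field.} Let $\omega_n(v)$ and $\omega_n'(v)$, for $n\ge1$ and $v\in M^n$, be independent $\{0,1\}$-valued variables, equal to $1$ with probability $2^n/\#(H^no^n)$. This number is at most $2^{-n}/\#E^n$. For $t\in G$ put
\[Y^n_t:=\omega_n(t_no^n),\qquad\widetilde Y^n_t:=\omega'_n(\theta(t_n)o^n),\]
\[\xi^k_t:=\sup_{n\ge k}\Big(\widetilde Y^n_t\prod_{k\le i<n}Y^i_t\Big),\qquad\xi_t:=\sum_{k\ge1}3^{-k}\xi^k_t.\]
The field $\xi$ is jointly Borel. Replacing $t$ by $st$ amounts to replacing $\omega_n$ by $\omega_n(s_n\,\cdot)$ and $\omega_n'$ by $\omega_n'(\theta(s_n)\,\cdot)$. This preserves their joint law, so $\xi$ is stationary.

Call $n$ \emph{good} if $\omega_n$ and $\omega'_n$ both vanish on $E^n$, and each takes the value $1$ somewhere on $H^no^n$. The probability that $n$ is not good is at most $2\cdot2^{-n}+2\exp(-2^n)$. So almost surely there is $n_0\ge2$ such that all $n\ge n_0$ are good. We work with such a realization.

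\emph{The paths are $\ct$-continuous.} Let $\ct$ be generated by the topology of $G$ and the increasing sequence of sets
\[T_m:=\{t\in G\mid\theta(t_n)o^n\in E^n\text{ for all }n\ge m\}.\]
This topology is second countable and not random. Since the series for $\xi$ converges uniformly, it suffices to show that each $\xi^k$ is constant on a $\ct$-neighborhood of each $t\in G$.

Suppose first that $t\in T_m$ for some $m$. We may take $m\ge n_0$. On $T_m$ we have $\widetilde Y^n=0$ for all $n\ge m$, so there $\xi^k$ depends only on the first $m$ coordinates. These are locally constant.

Otherwise $\theta(t_n)o^n\notin E^n$ for infinitely many $n$. Choose such an $n$ with $n\ge\max(k,n_0)$ and $|t_n|<n$. By lemma \ref{action_lemma}(2), $t_no^n\in E^n$, and so $Y^n_t=0$. On the open set of points sharing their first $n$ coordinates with $t$, all terms of index greater than $n$ in the supremum defining $\xi^k$ vanish. Hence $\xi^k$ is constant on that set.

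\emph{The paths are discontinuous.} Put $k:=n_0$. For $n\ge k$ choose $a_n,a_n'\in H^n$ with $\omega_n(a_no^n)=\omega_n'(a_n'o^n)=1$. Let $t_n:=a_n$ for $n\ge k$, and $t_n:=e$ for $n<k$. Then $t\in G$, and $Y^n_t=1$ for all $n\ge k$. For these $n$ we have $a_no^n\notin E^n$ and $|a_n|<n$. Hence $\theta(a_n)o^n\in E^n$ and $\widetilde Y^n_t=0$. Therefore $\xi^k_t=0$.

For $n\ge k$, let $t^{(n)}$ be obtained from $t$ by changing its $n$-th coordinate to $\theta(a_n')$. Then $\xi^k_{t^{(n)}}=1$, while $\|t^{-1}t^{(n)}\|\le2/n$. Comparing ternary expansions gives $|\xi_{t^{(n)}}-\xi_t|\ge3^{-k}/2$, so the path is discontinuous at $t$.

Finally, a sample continuous modification would have $\ct$-continuous paths, and would almost surely agree with $\xi$ on a countable $\ct$-dense set. It would then almost surely agree with $\xi$ everywhere, which is impossible.
\end{proof}

\section{Open problems}
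Two natural questions are not settled by our methods.
\begin{enumerate}
\item Is a measurable stationary field with a natural modification sample continuous when the Polish group is Abelian? In particular, the case of Hilbert and Banach spaces, mentioned in \cite{PE}, remains open. Our construction depends on free products through lemma \ref{action_lemma}.
\item Let $f$ be a universally measurable real function on a Polish group $G$. Suppose that it is $(G,T)$ shift continuous for a universally measurable set $T$ such that every Borel probability measure gives positive mass to some left translate of $T$. Must $f$ be continuous? The proof of theorem \ref{main_thm} needs a whole piece of the path of $Z$ to lie in $T$, whereas this hypothesis provides only a set of times of positive measure.
\end{enumerate}

\end{document}
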